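\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\RR{\mathcal R}
\newcommand\p{\mathcal K}
\newcommand\GG{\Gamma_d(q)}
\newcommand\Rinf{R_{\infty}}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Automorphisms via semilinear maps]{Automorphisms of higher rank lamplighter groups via semilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG$ be a Diestel-Leader group with coefficients in $\Z_q$. We give a short proof of the theorem of Stein, Taback and Wong which describes $\Aut(\GG)$ for all $d \geq 2$. No presentation or normal form is needed: an automorphism normalizes the monomials acting on the torsion subgroup, and therefore normalizes the ring which they span. The same point of view gives short proofs of their description of $\Out(\GG)$, and of property $\Rinf$ for $d \geq 3$.
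\end{abstract}

\maketitle

\section{Introduction}

Bartholdi, Neuhauser and Woess \cite{BNW} realized certain horocyclic products of $d$ trees as Cayley graphs of matrix groups $\GG$, now called Diestel-Leader groups. The family begins with the lamplighter group $\Gamma_2(q)=\Z_q \wr \Z$. Each member is a semidirect product $\RR \rtimes M$, where $\RR$ is a ring of rational functions in one variable and $M \cong \Z^{d-1}$ is a subgroup of its group of units $U(\RR)$. The elements of $M$ are called monomials.

Stein, Taback and Wong \cite{STW} determined the automorphisms of these groups when the coefficient ring is $\Z_q$. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem 3.2]{STW}, for all values of the parameters.

\medskip
\noindent
{\bf Theorem \ref{thm:aut}.} For every $d \geq 2$,
$$\Aut(\GG) \cong \Der(\Z^{d-1},\RR) \rtimes (U(\RR) \rtimes \p).$$

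\noindent
Here $\p$ is the stabilizer in $\Aut(\Z^{d-1})$ of the ideal $K$ of linear relations among the monomials.

The only earlier proof we know of is the one in \cite{STW}. It establishes a normal form in $\RR$ using Laurent series (Lemma 2.1 there), finds generators for $K$ by a rewriting procedure (Proposition 2.2), and reduces the problem to compatible pairs of automorphisms (Proposition 3.1). It then tests such pairs on the generators of $K$, and verifies by calculation that the resulting correspondence is a group isomorphism.

We replace these steps with one observation. Regard $\RR$ as a ring of operators on its own additive group. It is spanned by $M$, so {\em an additive automorphism which normalizes $M$ also normalizes $\RR$}, and is therefore semilinear. We never need to know which relations the monomials satisfy. In the other direction, a semilinear map and the elements of $\GG$ are permutations of the same set $\RR$, so the automorphisms we need, and the splitting, are given by conjugation. The argument takes about half a page and quotes no outside result.

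The ingredients have precedents. Passing from a group of operators to its span is the classical way to find the normalizer of a Singer cycle \cite[II.7.3]{H}. For metabelian groups, the corresponding ring of operators on the derived subgroup is the coordinate ring of Baumslag, Mikhailov and Orr \cite{BMO}. The appearance of derivations and of normalizers in the automorphism group of a split extension is standard; see \cite[Chapter IV]{Br} and \cite[Proposition 2.3]{BM}. Derivations enter our proof just as they do in \cite{STW}, and the semilinear formula itself is also reached there, by the route described above.

We also give shorter proofs of the other principal results of \cite{STW}. Elements of $\p$ are ring automorphisms, so modulo a prime they are fractional linear substitutions. In Theorem \ref{thm:K} we list them by locating a single pole, in place of the analysis of matrix entries in \cite[Section 3.1]{STW}. For outer automorphisms we recover \cite[Theorem 3.7]{STW}, of which the main case is the following.

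\medskip
\noindent
{\bf Theorem \ref{thm:out}.} For every $d \geq 3$, $\Out(\GG) \cong (U(\RR)/M) \rtimes \p$.

\medskip
Finally we turn to twisted conjugacy. For an automorphism $\vp$ of a group $G$, the Reidemeister number $R(\vp)$ counts the classes of the relation $h \sim gh\vp(g)^{-1}$ on $G$. These classes index the fixed point classes of Nielsen theory \cite{J}. If $R(\vp)$ is infinite for all $\vp$, then $G$ is said to have property $\Rinf$. The next result is \cite[Theorem 4.3]{STW}.

\medskip
\noindent
{\bf Theorem \ref{thm:Rinf}.} If $d \geq 3$, then $\GG$ has property $\Rinf$.

\medskip
For $d=2$, Gon\c{c}alves and Wong \cite{GW} showed that the property holds exactly when $q$ is divisible by $2$ or $3$. Lins de Araujo and Santos Rego \cite{LS} have since proved it for related affine and triangular groups over certain integral domains. In Section \ref{sec:bmg} we note that our proofs also cover Baumslag's metabelian group.

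\section{Diestel-Leader groups}\label{sec:groups}

In this section we fix notation and record the two elementary facts about monomials which we use.

\subsection{The group $\GG$ as a group of affine maps}

As in \cite{STW}, let $d,q \geq 2$ and let $l_1=0,l_2,\ldots,l_{d-1} \in \Z_q$ have invertible pairwise differences. Put
$$x_i=t+l_i, \qquad \RR=\Z_q[t,x_1^{-1},\ldots,x_{d-1}^{-1}], \qquad M=\langle x_1,\ldots,x_{d-1}\rangle \leq U(\RR).$$
The ring $\RR$ is denoted $\RR_d(\Z_q)$ in \cite{STW}. It contains $\Z_q[t]$, since the $x_i$ are monic. By definition,
$$\GG=\left\{ \begin{pmatrix} m & b \\ 0 & 1 \end{pmatrix} \;\middle|\; m \in M,\ b \in \RR \right\}.$$
For $b,r \in \RR$ define maps $\RR \to \RR$ by $\tau_b(z)=z+b$ and $\lambda_r(z)=rz$. We identify the matrix above with the permutation $\tau_b\lambda_m$ of $\RR$. The translations $\tau_b$ form a normal subgroup $T$, and $\GG/T \cong M$.

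\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The additive group of $\RR$ is generated by $M$.
\item[(b)] The group $M$ is free abelian on $x_1,\ldots,x_{d-1}$. Consequently $T$ is characteristic in $\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The additive span of $M$ is a subring containing $1$, $t=x_1$ and every $x_i^{-1}$, which proves (a). After clearing denominators, a nontrivial relation among the $x_i$ equates two products in $\Z_q[t]$, with some $x_i$ occurring on one side only. Setting $t=-l_i$ makes that side zero and the other side a unit, which is impossible. Thus $\GG/T$ is torsion-free while $T$ has exponent $q$, so $T$ is the set of elements of finite order.
\end{proof}

\subsection{The group $\p$}

Identify $\Z^{d-1}$ with $M$, so that $\bigoplus_{\Z^{d-1}}\Z_q$ is the group ring $\Z_q[M]$. Let $\pi:\Z_q[M] \to \RR$ be the surjection which evaluates a formal sum of monomials. The ideal $K$ of \cite{STW} is the kernel of $\pi$, and
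$$\p=\{\beta \in \Aut(M) \mid K^{\beta}=K\},$$
where $f \mapsto f^{\beta}$ is the linear extension of $\beta$ to $\Z_q[M]$. If $K^\beta=K$, this extension descends to a ring automorphism of $\RR$, the only one which agrees with $\beta$ on $M$. Conversely, if a ring automorphism $\sigma$ restricts to $\beta \in \Aut(M)$, then $\pi(f^\beta)=\sigma(\pi(f))$, so $K^\beta=K$. We may therefore write
$$\p=\{\text{ring automorphisms } \sigma \text{ of } \RR \mid \sigma(M)=M\}.$$

\section{The automorphism group of $\GG$}\label{sec:aut}

A derivation is a function $\delta:M \to \RR$ with $\delta(mn)=\delta(m)+m\delta(n)$. Derivations form a group $\Der(\Z^{d-1},\RR)$ under addition. We also consider the set of semilinear maps
$$S=\{\lambda_u\sigma \mid u \in U(\RR),\ \sigma \in \p\}.$$
Since $\sigma\lambda_u\sigma^{-1}=\lambda_{\sigma(u)}$ and $\lambda_u\sigma(1)=u$, this is a group of additive automorphisms of $\RR$ isomorphic to $U(\RR)\rtimes\p$.

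\begin{theorem}\label{thm:aut}
For every $d \geq 2$,
$$\Aut(\GG) \cong \Der(\Z^{d-1},\RR) \rtimes (U(\RR) \rtimes \p).$$
\end{theorem}

\begin{proof}
Let $\vp \in \Aut(\GG)$. As $T$ is characteristic, $\vp$ induces an automorphism $\beta$ of $M$, and $\vp(\tau_b)=\tau_{\alpha(b)}$ for an additive automorphism $\alpha$ of $\RR$. Applying $\vp$ to $\tau_{mb}=\lambda_m\tau_b\lambda_m^{-1}$ gives $\alpha(mb)=\beta(m)\alpha(b)$, that is,
\begin{equation}\label{eqn:normalize}
\alpha\lambda_m\alpha^{-1}=\lambda_{\beta(m)} \qquad (m \in M).
\end{equation}

Conjugation by $\alpha$ is an automorphism of the ring $\End(\RR,+)$. By \eqref{eqn:normalize} it permutes the $\lambda_m$, so it maps their additive span $\{\lambda_r \mid r \in \RR\} \cong \RR$ onto itself. Hence there is $\sigma \in \p$ with $\alpha\lambda_r=\lambda_{\sigma(r)}\alpha$ for all $r \in \RR$. Evaluating at $1$ gives
$$\alpha(r)=u\,\sigma(r), \qquad \text{where } u=\alpha(1),$$
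and $u$ is a unit because $\alpha$ is onto. Thus $\vp \mapsto \alpha$ is a homomorphism $\Aut(\GG) \to S$.

This homomorphism has a section. Indeed, conjugation by $\alpha=\lambda_u\sigma \in S$ in the permutation group of $\RR$ sends $\tau_b$ to $\tau_{\alpha(b)}$ and $\lambda_m$ to $\lambda_{\sigma(m)}$, so it restricts to an automorphism of $\GG$ which induces $\alpha$.

If $\vp$ lies in the kernel, then $\beta$ is the identity by \eqref{eqn:normalize}, so
$$\vp(\tau_b\lambda_m)=\tau_{b+\delta(m)}\lambda_m$$
for some function $\delta:M \to \RR$. For any $\delta$ this formula defines a bijection of $\GG$, and composing two such bijections adds the functions. Since $\tau_b\lambda_m\cdot\tau_c\lambda_n=\tau_{b+mc}\lambda_{mn}$, the bijection is a homomorphism exactly when $\delta$ is a derivation. So the kernel is $\Der(\Z^{d-1},\RR)$.
\end{proof}

Explicitly, the triple $(\delta,u,\sigma)$ corresponds to the automorphism
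$$\begin{pmatrix} m & b \\ 0 & 1 \end{pmatrix} \longmapsto \begin{pmatrix} \sigma(m) & u\sigma(b)+\delta(\sigma(m)) \\ 0 & 1 \end{pmatrix},$$
and $\alpha=\lambda_u\sigma$ acts on derivations by $\delta \mapsto \alpha\circ\delta\circ\sigma^{-1}$. These are the same correspondence and the same action as in \cite{STW}. The main theorem is now proved, and the rest of the paper concerns its refinements and applications.

\subsection{Determining $\p$}

For $d=2$ we have $K=0$, so $\p \cong \Z_2$ is generated by $t \mapsto t^{-1}$. Suppose that $d \geq 3$. An element of $\p$ is determined by the image of $t$, and there are two evident sources of nontrivial elements.
\begin{itemize}
\item If $q=d-1$, then the $l_i$ exhaust $\Z_q$, which forces $q$ to be prime. Every {\em shift} $t \mapsto t+c$ then permutes the $x_i$.
\item If $d=3$ and $l_2=\pm1$, then $\{x_1,x_2\}=\{x,x+1\}$ for some $x$, which is unique unless $q=2$. The {\em inversion} $x \mapsto 1/x$ sends $x+1$ to $(x+1)/x$, and so defines an involution in $\p$.
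\end{itemize}
The following is the classification in \cite[Theorem 3.4]{STW}, stated in terms of substitutions instead of matrices.

\begin{theorem}\label{thm:K}
Let $d \geq 3$.
\begin{enumerate}
\item If $d>3$ and $q=d-1$, then $\p \cong \Z_q$ consists of the shifts.
\item If $d=3$, $q>2$ and $l_2=\pm1$, then $\p\cong\Z_2$ is generated by the inversion.
\item If $d=3$ and $q=2$, then $\p=\PGL_2(\F_2)$, the dihedral group of order $6$.
\item Otherwise $\p=1$.
\end{enumerate}
\end{theorem}

We use the textbook fact that the automorphisms of the field $\F_p(t)$ are the fractional linear substitutions $t \mapsto (at+b)/(ct+e)$ with $ae \neq bc$; see \cite[Section 8.14]{Ja}.

\begin{proof}
Let $\sigma \in \p$, and consider the monomials $y_i=\sigma(x_i)=\sigma(t)+l_i$. For a prime $p$ dividing $q$, the map $\sigma$ induces an automorphism of $\RR/p\RR$, and hence of its field of fractions $\F_p(t)$. So modulo $p$ the $y_i$ are fractional linear, and they have the same pole because they differ by constants. The $l_j$ are distinct modulo $p$, so the exponent of $x_j$ in a monomial is the order of its reduction at $-l_j$. Therefore each $y_i$ is equal in $\RR$ to a monomial of the form $x_j$, $1/x_k$ or $x_j/x_k$, with $j \neq k$.

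Suppose that the common pole is $\infty$. Then $\sigma$ permutes the $x_i$, so $\sigma(t)=t+c$, where $c$ lies in $L=\{l_1,\ldots,l_{d-1}\}$ and $L+c=L$. Either $c=0$, or $c$ is a unit and $L=\Z_q$. Thus $\sigma$ is the identity, or $q=d-1$ and $\sigma$ is a shift.

Suppose that the common pole is $-l_k$, and put $x=x_k$. Each $y_i$ is $1/x$ or some $x_j/x$, so its reduction takes the value $0$ or $1$ at $\infty$. These $d-1$ values are distinct, since $y_i-y_j=l_i-l_j$. Hence $d=3$ and $\{y_1,y_2\}=\{1/x,\,x'/x\}$, where $\{x_1,x_2\}=\{x,x'\}$. The difference $(x'-1)/x$ is a constant, and $x$ and $x'$ are monic, so $x'=x+1$ and $l_2=\pm1$. Either $\sigma(x)=1/x$ and $\sigma$ is an inversion, or $\sigma(x)=1+1/x$. In the latter case $1/x=\sigma(x+1)=2+1/x$, so $q=2$.

This proves (1), (2) and (4). In case (3), $\p$ is a subgroup of the group $\Aut(\F_2(t))=\PGL_2(\F_2)$ of order $6$. It contains the two involutions $t \mapsto t+1$ and $t \mapsto 1/t$, so it is the whole group.
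\end{proof}

The group in case (3) also appears among the extended symmetries of Ledrappier's shift, which were computed by Baake, Roberts and Yassawi \cite[Theorem 7]{BRY}.

\subsection{Determining $\Out(\GG)$}

\begin{theorem}\label{thm:out}
For every $d \geq 3$, $\Out(\GG) \cong (U(\RR)/M) \rtimes \p$. For $d=2$,
$$\Out(\Gamma_2(q)) \cong \bigl(\RR/(t-1)\RR\bigr) \rtimes \bigl((U(\RR)/M) \rtimes \Z_2\bigr).$$
\end{theorem}

\begin{proof}
Conjugation by $\tau_b\lambda_m$ corresponds to the triple $(\delta_b,m,1)$, where $\delta_b(n)=(1-n)b$. So $\Inn(\GG)=P \rtimes M$ with $P=\{\delta_b \mid b \in \RR\}$, and
$$\Out(\GG) \cong \bigl(\Der(\Z^{d-1},\RR)/P\bigr) \rtimes \bigl((U(\RR)/M)\rtimes\p\bigr).$$
If $d=2$, then $\delta \mapsto \delta(t)$ identifies the derivations with $\RR$, and $P$ with $(t-1)\RR$. Let $d \geq 3$. For any derivation, $\delta(mn)=\delta(nm)$ gives $(1-m)\delta(n)=(1-n)\delta(m)$. Subtracting the case $m=x_2$ from the case $m=x_1$ leaves
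$$l_2\,\delta(n)=(1-n)\bigl(\delta(x_1)-\delta(x_2)\bigr).$$
Since $l_2$ is a unit, $\delta \in P$.
\end{proof}

\section{Twisted conjugacy classes in $\GG$}\label{sec:Rinf}

To show that $R(\vp)=\infty$ we exhibit an invariant of twisted conjugacy with infinitely many values. Usually a $\vp$-invariant homomorphism onto $\Z$ will do; this is a standard criterion, used for instance in \cite{GK}. As in \cite{STW}, two outer automorphisms of $\Gamma_3(2)$ need a separate argument. We treat both at once with a trace.

\begin{theorem}\label{thm:Rinf}
If $d \geq 3$, then $\GG$ has property $\Rinf$.
\end{theorem}

\begin{proof}
Let $\vp$ correspond to $(\delta,u,\sigma)$. If $\sigma$ is the identity or a shift, let $\chi:M \to \Z$ be the sum of the exponents. If $\sigma$ is an inversion $x \mapsto 1/x$, let $\chi$ be the exponent of $x+1$. In both cases $\chi\circ\sigma=\chi$, so the surjection $\tau_b\lambda_m \mapsto \chi(m)$ is constant on twisted conjugacy classes, and $R(\vp)=\infty$.

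The three involutions in Theorem \ref{thm:K}(3) are one shift and two inversions. So the only remaining case is that $d=3$, $q=2$ and $\sigma$ has order $3$. Here $U(\RR)=M$ by unique factorization in $\F_2[t]$, so by the proof of Theorem \ref{thm:out}, $\vp$ is the composite of $\psi=(0,1,\sigma)$ with conjugation by some $h \in \GG$. Right multiplication by $h$ carries the $\vp$-twisted classes bijectively to the $\psi$-twisted classes, so it suffices to treat $\psi$.

Suppose that $\tau_s=g\tau_r\psi(g)^{-1}$ with $g=\tau_b\lambda_m$. Then $\sigma(m)=m$. An element of order $3$ in $\mathrm{GL}_2(\Z)$ has no real eigenvalue, so $m=1$, and $s=r+b-\sigma(b)$. Hence $\Tr(s)=\Tr(r)$, where $\Tr(r)=r+\sigma(r)+\sigma^2(r)$. For either choice of $\sigma$ and every $n \geq 1$,
$$\Tr(t^n)=t^n+\left(\frac{t+1}{t}\right)^n+\left(\frac{1}{t+1}\right)^n$$
has a pole of order exactly $n$ at $\infty$. So the translations $\tau_{t^n}$ lie in distinct $\psi$-twisted classes.
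\end{proof}

\section{A remark on Baumslag's metabelian group}\label{sec:bmg}

Replacing $\Z_q$ by $\Z$, with $d=3$ and $l_2=\pm1$, gives Baumslag's group \cite{Baum} in the form $BMG=\RR \rtimes M$ considered in \cite[Section 5]{STW}. Here $\RR=\Z[x,x^{-1},(x+1)^{-1}]$ and $M=\langle x,x+1\rangle$. The three theorems of that section follow from the same arguments.

\begin{theorem}
We have $\Aut(BMG)\cong\Der(\Z^2,\RR)\rtimes(U(\RR)\rtimes\p)$ and $\Out(BMG)\cong(U(\RR)/M)\rtimes\p$, where $\p\cong\Z_2$ is generated by $x \mapsto 1/x$. Moreover, $BMG$ has property $\Rinf$.
\end{theorem}

\begin{proof}
Torsion was used only to show that $T$ is characteristic. Here $\lambda_{x+1}\tau_b\lambda_{x+1}^{-1}\tau_b^{-1}=\tau_{xb}$ and $x$ is a unit, so $T$ is the derived subgroup. The proofs of Theorems \ref{thm:aut} and \ref{thm:out} therefore apply unchanged. The proof of Theorem \ref{thm:K} applies with any prime $p$. Since $L \neq \Z$ and $2 \neq 0$, it leaves only the identity and the inversion. Both preserve the exponent of $x+1$, which gives property $\Rinf$ as in Theorem \ref{thm:Rinf}.
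\end{proof}

\begin{thebibliography}{99}

\bibitem{BRY} M. Baake, J. A. G. Roberts and R. Yassawi, {\em Reversing and extended symmetries of shift spaces}, Discrete Contin. Dyn. Syst. {\bf 38} (2018), 835--866; arXiv:1611.05756.

\bibitem{BNW} L. Bartholdi, M. Neuhauser and W. Woess, {\em Horocyclic products of trees}, J. Eur. Math. Soc. {\bf 10} (2008), 771--816.

\bibitem{Baum} G. Baumslag, {\em A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. {\bf 35} (1972), 61--62.

\bibitem{BMO} G. Baumslag, R. Mikhailov and K. E. Orr, {\em A new look at finitely generated metabelian groups}, arXiv:1203.5431.

\bibitem{Br} K. S. Brown, {\em Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{BM} N. P. Byott and I. Martin-Lyons, {\em Hopf-Galois structures on non-normal extensions of degree related to Sophie Germain primes}, arXiv:2102.05759.

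\bibitem{GK} D. Gon\c{c}alves and D. H. Kochloukova, {\em Sigma theory and twisted conjugacy classes}, Pacific J. Math. {\bf 247} (2010), 335--352.

\bibitem{GW} D. Gon\c{c}alves and P. Wong, {\em Twisted conjugacy classes in wreath products}, Internat. J. Algebra Comput. {\bf 16} (2006), 875--886.

\bibitem{H} B. Huppert, {\em Endliche Gruppen I}, Springer, 1967.

\bibitem{Ja} N. Jacobson, {\em Basic Algebra II}, second edition, W. H. Freeman, 1989.

\bibitem{J} B. Jiang, {\em Lectures on Nielsen Fixed Point Theory}, Contemporary Mathematics 14, Amer. Math. Soc., 1983.

\bibitem{LS} P. Macedo Lins de Araujo and Y. Santos Rego, {\em Twisted conjugacy in soluble arithmetic groups}, arXiv:2007.02988.

\bibitem{STW} M. Stein, J. Taback and P. Wong, {\em Automorphisms of higher rank lamplighter groups}, Internat. J. Algebra Comput. {\bf 25} (2015), 1275--1299. Numbering follows arXiv:1412.2271.

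\end{thebibliography}

\end{document}
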